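\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\shuffle}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Imot}{I^{\mathfrak m}}
\newcommand{\zm}{\zeta^{\mathfrak m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\ad}{\mathrm{ad}}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}

\begin{document}

\title{Half-shuffle bases of multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Multiple zeta values go back to Euler. They returned to the foreground around 1990, with the work of Drinfeld on associators, of Deligne on the projective line minus three points, and of Hoffman and Zagier on their linear relations. Being iterated integrals, they are multiplied by shuffling words. The theory of mixed Tate motives lifts them to a graded algebra $\HH$, whose Hilbert series is $1/(1-t^2-t^3)$ by theorems of Deligne--Goncharov and Brown \cite{DG,brown}. This is also the series of the shuffle algebra on two letters of weights $2$ and $3$.

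The usual explanation of this series is Hoffman's family of multiple zeta values with entries $2$ and $3$, which Brown proved to be a basis of $\HH$. Reduction modulo $2$ has recently given much more: a proof of the Deligne--Drinfeld conjecture by OpenAI \cite{openai}, simplified by T. Willwacher \cite{will}, and M. Hirose's theorem that expansions in the Hoffman basis have odd denominators \cite{hirose}. No simple rule is known, however, for the product in this basis.

F. Chapoton \cite{chap} proposed to start instead from two integrals $z_2,z_3$, representing $\zeta(2)$ and $\zeta(3)$, and to combine them with the half-shuffle product. The resulting elements are indexed by words in $2$ and $3$, and they multiply by the shuffle of these words. The integral $z_3$ depends on a parameter $u$. The main conjecture of \cite{chap} is that one gets a basis of $\HH$ for generic $u$. Chapoton also expressed the hope that $u=0$ and $u=1$ give bases, and pointed out that no value of $u$ was known to do so.

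We prove this conjecture, and we show that both $u=0$ and $u=1$ give bases, as does every $u$ congruent to $1$ modulo $2$ (Theorem \ref{main}). With the help of Hirose's theorem we then determine the ring structure at the prime $2$: over the rationals with odd denominators, motivic multiple zeta values form the shuffle algebra on $z_2$ and $z_3$, with $u=1$ (Theorem \ref{integral}). The other conjecture of \cite{chap}, on the degenerate choice of $z_3$ whose integral vanishes, is not settled here.

Our setting is close to that of L. Foissy and F. Patras \cite{FP}, who study a shuffle algebra over a \emph{graded} alphabet by rewriting its words as iterated half-shuffles and sorting them with natural idempotents, according to the weights of their letters. The algebra of formal iterated integrals contains such a shuffle algebra, with one letter in each weight, and Chapoton's elements involve only its first three letters. We compute the $2$-adic Frobenius modulo $4$ and deduce Galois operators which, modulo $2$ and on the relevant letters, behave like deconcatenation. Linear independence then follows, much as in the rigidity theorem for shuffle bialgebras.

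\section{Shuffles and multiple zeta values}

Let $X$ be a graded alphabet, with finitely many letters in each weight $\geq1$. We write $T(X)$ for the tensor algebra over $\ZZ$, the letters being primitive, and $Sh(X)$ for its graded dual. Both have the words as a basis, and this basis is orthonormal for the pairing $\langle\,,\rangle$. We keep the same notation after extending scalars. The shuffle product of nonempty words splits as $v\shuffle w=v\prec w+w\prec v$, where
$$(\alpha v)\prec w=\alpha\,(v\shuffle w)\qquad(\alpha\in X).$$
One has $(v\prec w)\prec w'=v\prec(w\shuffle w')$. By a theorem of Sch\"utzenberger \cite{schutz}, $Sh(X)$ is the free algebra on $X$ for this relation, with a unit added. Algebras satisfying it are called shuffle algebras, or Zinbiel algebras. We put
$$[v_1|\ldots|v_r]:=v_1\prec(v_2\prec(\ldots\prec v_r)),$$
the empty bracket being $1$. When the $v_i$ are letters, this is the word $v_1\ldots v_r$ (the Rewriting Lemma of \cite{FP}).

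Let now $x,y$ be letters of weight one, attached to the forms $dt/t$ and $dt/(1-t)$. A word beginning with $y$ and ending with $x$ defines an iterated integral over $0<t_1<\ldots<t_n<1$, the first letter carrying the variable $t_1$. The word $yx^{n_1-1}\ldots yx^{n_r-1}$ gives $\zeta(n_1,\ldots,n_r)$. Integration factors through a surjective morphism of graded $\QQ$-algebras
$$\Imot:Sh(x,y)\longrightarrow\HH$$
onto the algebra of motivic multiple zeta values $\zm(n_1,\ldots,n_r)$. In particular no power of $\zm(2)$ vanishes. We use the following facts, see \cite{DG} and \cite[Sect. 2]{brown}.

\begin{itemize}
\item[(M1)] The dimension of $\HH_n$ is at most the coefficient of $t^n$ in $1/(1-t^2-t^3)$.
\item[(M2)] The Galois group $\mathbb G_m\ltimes U$ of mixed Tate motives over $\ZZ$ acts on the completion of $T(x,y)$, viewed as the space of de Rham paths between the standard tangential base points at $0$ and $1$. The transposed action of the prounipotent group $U$ on $Sh(x,y)$ is by algebra automorphisms. It descends to $\HH$ and fixes $\zm(2)$.
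\end{itemize}

\begin{defi}
Let $a,b$ be letters of weights $2$ and $3$, and let $u$ belong to a field of characteristic zero. We denote by $K_u:Sh(a,b)\to Sh(x,y)$ the morphism of shuffle algebras such that
$$K_u(a)=z_2=yx,\qquad K_u(b)=z_3=u\,yxx+(1-u)\,yyx,$$
and we put $B_u=\Imot\circ K_u$.
\end{defi}

Chapoton proved that $K_u$ is injective. His Conjecture 2 in \cite{chap} states that the morphism of commutative algebras $B_u:Sh(a,b)\to\HH$ is an isomorphism when $u$ is a formal parameter. Some values have to be excluded: $B_u$ is singular in weight $5$ for $u=6/5$, and in weight $7$ for $u=-51/14$. A different shuffle algebra on two generators, related to cotangent integrals, is considered in \cite{bach}.

\section{Graded alphabets}

The following lemma is the dual form of Lazard elimination, and is essentially contained in the work of Sch\"utzenberger and of Melan\c con--Reutenauer on dual bases \cite{schutz,reut}. We shall apply it three times, with integer coefficients, so we give a proof.

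\begin{lemma}[Elimination Lemma]\label{elim}
Let $\alpha\in X$. For a letter $\beta\neq\alpha$, define $\beta^{(k)}\in T(X)$ by $\beta^{(0)}=\beta$ and $\beta^{(k+1)}=[\beta^{(k)},\alpha]$. The elements
$$\alpha^j\beta_1^{(k_1)}\ldots\beta_r^{(k_r)}\qquad\mbox{and}\qquad
\alpha^j\shuffle[\beta_1\alpha^{k_1}|\ldots|\beta_r\alpha^{k_r}],$$
with $j,r,k_i\geq0$ and $\beta_i\neq\alpha$, form dual $\ZZ$-bases of $T(X)$ and $Sh(X)$.
\end{lemma}

\begin{proof}
The $\beta^{(k)}$ are primitive, so they generate a subbialgebra $T'$. Its augmentation ideal involves only words containing a letter other than $\alpha$. Hence, if $f\in T'$ and if $v$ is orthogonal to $\alpha T(X)$,
\begin{equation}\label{orth}
\langle\alpha^j\shuffle v,\alpha^if\rangle=\langle\alpha^j\otimes v,\Delta(\alpha)^i\Delta(f)\rangle=\delta_{i,j}\langle v,f\rangle.
\end{equation}
Every bracket $v=[\beta_1\alpha^{k_1}|\ldots|\beta_r\alpha^{k_r}]$ is orthogonal to $\alpha T(X)$. Moreover $\gamma^{(l)}\equiv\gamma\alpha^l$ modulo $\alpha T(X)$ for each letter $\gamma\neq\alpha$. Therefore
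$$\langle\beta\alpha^k\prec v,\gamma^{(l)}f\rangle=\delta_{\beta,\gamma}\langle\alpha^k\shuffle v,\alpha^lf\rangle=\delta_{\beta,\gamma}\,\delta_{k,l}\langle v,f\rangle.$$
By induction on $r$ and (\ref{orth}), the two families are biorthogonal. In a given weight, each of them is indexed by the words of that weight. Their coordinate matrices are thus square integer matrices, each inverse to the transpose of the other.
\end{proof}

Let us first eliminate $x$ from $\{x,y\}$. For $k\geq1$, we put
$$C_k=y^{(k-1)}\in T(x,y),\qquad c_k=yx^{k-1}\in Sh(x,y).$$
The $C_k$ freely generate an associative subalgebra $R$ of $T(x,y)$. The $c_k$ freely generate a shuffle subalgebra $Sh(Y)$ of $Sh(x,y)$, over the graded alphabet $Y=\{c_1,c_2,\ldots\}$. From now on a word $c_{k_1}\ldots c_{k_r}$ is understood in $Sh(Y)$, so that it stands for $[c_{k_1}|\ldots|c_{k_r}]$. These words are dual to the monomials $C_{k_1}\ldots C_{k_r}$ of $R$.

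In the notation of \cite{FP}, let $\pi_k$ be the projection of $Sh(Y)$ on the letter of weight $k$. For a set $S$ of weights, the idempotent $\exp^\prec(\sum_{k\in S}\pi_k)$ projects on the words whose letters all have their weight in $S$. Its transpose is the algebra endomorphism of $R$ that fixes $C_k$ for $k\in S$ and kills the other generators. The image of $K_1$ is exactly the image of $\exp^\prec(\pi_2+\pi_3)$. Since $yyx=c_1\prec c_2$, the image of $K_0$ is contained in that of $\exp^\prec(\pi_1+\pi_2)$.

\medskip

{\bf Notations.}
\begin{enumerate}
\item An \emph{index} is a sequence $\bk=(k_1,\ldots,k_r)$ of positive integers, possibly empty. Its length is $r$ and its weight is $|\bk|=\sum(2k_i+1)$. We put
$$E_\bk=[ba^{k_1-1}|\ldots|ba^{k_r-1}]\in Sh(a,b).$$
By elimination of $a$, the $a^j\shuffle E_\bk$ form the $\ZZ$-basis of $Sh(a,b)$ dual to the basis $a^jb^{(k_1-1)}\ldots b^{(k_r-1)}$ of $T(a,b)$.
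\item We put $E^1_\bk=K_1(E_\bk)$ and $E^0_\bk=K_0(E_\bk)/(k_1\ldots k_r)$.
\item Let $J_1$ be the two-sided ideal of $R$ generated by $C_1$, and $J_0$ the one generated by the $C_k$, $k\geq3$.
\item The algebra morphisms $\iota_0,\iota_1:T(a,b)\to R$ are defined by
$$\iota_0(a)=\iota_1(a)=C_2,\qquad\iota_0(b)=[C_1,C_2],\qquad\iota_1(b)=C_3.$$
\end{enumerate}

\begin{lemma}\label{pair}
For $\epsilon\in\{0,1\}$, the element $E^\epsilon_\bk$ has integer coefficients and is orthogonal to $J_\epsilon$. For all $f\in T(a,b)$,
$$\langle E^\epsilon_\bk,\iota_\epsilon(f)\rangle=\langle E_\bk,f\rangle.$$
\end{lemma}

\begin{proof}
For $\epsilon=1$, this is the duality between the words of $Sh(Y)$ and the monomials of $R$. For $\epsilon=0$, we compute in $Sh(Y)$:
\begin{equation}\label{factor}
K_0(ba^{k-1})=(c_1\prec c_2)\prec c_2^{k-1}=c_1\prec(c_2\shuffle c_2^{k-1})=k\,c_1c_2^k.
\end{equation}
Hence $E^0_\bk=[c_1c_2^{k_1}|\ldots|c_1c_2^{k_r}]$. This is an integral element of $Sh(c_1,c_2)$, so it is orthogonal to $J_0$. Now eliminate $c_2$ from $\{c_1,c_2\}$. Then $E^0_\bk$ is the basis element dual to $C_1^{(k_1)}\ldots C_1^{(k_r)}$, while $\iota_0$ sends $a^jb^{(l_1-1)}\ldots b^{(l_m-1)}$ to the basis element $C_2^jC_1^{(l_1)}\ldots C_1^{(l_m)}$. The formula follows.
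\end{proof}

{\bf Remark.} Eliminating $c_2$ from the whole of $Y$ and using (\ref{factor}), one sees that $yyx$ and the $yx^l$, $l\geq1$, freely generate a shuffle algebra over $\QQ$: distinct elements of the elimination basis of the free algebra are sent to nonzero multiples of distinct elements of that of $Sh(Y)$. This answers questions (A), (B) and (C) of \cite[Sect. 3.3]{chap}.

\section{The Frobenius modulo 4}

Reducing the motivic Galois action modulo a well-chosen prime is an idea of Deligne \cite{del2}, and a $2$-adic argument is also at the heart of \cite{brown}. We need Galois operators whose reduction is known on all words. They will be extracted from the crystalline Frobenius at $2$, whose construction we recall from \cite[Sect. 11--13, 15]{del1}.

Let $\mathcal E$ be the trivial bundle on $\mathbb P^1$ with fibre $\ZZ_2\langle\langle x,y\rangle\rangle$, equipped with the logarithmic connection whose horizontal sections satisfy
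$$L'=LA_1,\qquad A_1=\frac xt+\frac y{1-t}.$$
Everything below is understood weight by weight. A unipotent logarithmic connection on $\mathbb P^1$ has a trivial underlying bundle, and the de Rham path $1$ identifies its fibres at $0$ and $1$ through this trivialization. The connection $F^*\mathcal E$ is obtained by pulling back $\mathcal E$ along local lifts of the Frobenius and gluing with Taylor's formula. The image of a path under $F_*$ is given by its action on $F^*\mathcal E$. If $\Phi=F_*(1)$, one has $F_*(f)=f(2x,2\Phi y\Phi^{-1})\Phi$.

The map $F_*$ is the action of a $\QQ_2$-point of the motivic Galois group, see \cite{yam}, and also \cite{CU}. Composing it with the element of $\mathbb G_m$ that divides $x$ and $y$ by $2$, we get the last fact that we need.

\begin{itemize}
\item[(M3)] The map $g:f\mapsto f(x,\Phi y\Phi^{-1})\,\Phi$ is the action of a point of $U(\QQ_2)$.
\end{itemize}

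The divisibility of the coefficients of $\Phi$ is studied in \cite{chatz}. We determine their first $2$-adic digit. Let $s$ be a central variable, let $\CT$ denote the constant term in $s$, and put
$$P(s)=s^{-1}(x+x^2)+[x,y]+s(y+y^2)\in\FF_2\langle x,y\rangle[s,s^{-1}].$$

\begin{prop}\label{frob}
The series $\Phi$ has coefficients in $\ZZ_2$, and
$$\Phi\equiv1+2\sum_{m\geq0}\CT\big(P^{2^m}\big)\pmod4.$$
\end{prop}

\begin{proof}
Let $r=t/(1-t)$. The formal projective line is covered by the two closed unit discs with coordinates $r$ and $r^{-1}$. The first omits $t=1$ and the second omits $t=0$. We use on them the logarithmic Frobenius lifts
$$F_0(t)=t^2,\qquad F_1(t)=1-(1-t)^2.$$
They square the local parameters $t$ and $1-t$, so they are compatible with the tangential base points. Their difference is $F_1-F_0=2t(1-t)$.

The derivatives of a horizontal section are $L^{(n)}=LA_n$, where $A_n=\nabla^n(1)$ and $\nabla f=f'+A_1f$. The gluing function, defined by $L(F_1)=L(F_0)G$, is therefore
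\begin{equation}\label{taylor}
G=\sum_{n\geq0}\frac{2^n}{n!}\,t^n(1-t)^nA_n(t^2).
\end{equation}
By induction, $t^nA_n(t)$ is a polynomial in $r$ over $\ZZ\langle x,y\rangle$. Substituting $t^2$ for $t$ changes $r$ into $r^2/(1+2r)$. Thus the coefficients of each term of (\ref{taylor}) belong to the $2$-adic completion $\Lambda$ of $\ZZ[r,r^{-1}]$.

We have $\nabla^2f=f''+2A_1f'+A_2f$, and second derivatives are divisible by $2$ in $\ZZ[t,t^{-1},(1-t)^{-1}]$. This has two consequences. First, $A_{2n}$ and $A_{2n+1}$ lie in the $n$-th power of the ideal $(2,x,y)$, so that (\ref{taylor}) converges. Second, $A_{2n}\equiv A_2^n$ modulo $2$. Still modulo $2$,
$$A_2\equiv\frac{x+x^2}{t^2}+\frac{[x,y]}{t(1-t)}+\frac{y+y^2}{(1-t)^2},\qquad t^2(1-t)^2A_2(t^2)\equiv P(r^2).$$
The valuation of $2^n/n!$ is the sum of the binary digits of $n$. Hence only $n=0$ and the powers of $2$ contribute to $G$ modulo $4$, and
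\begin{equation}\label{gmod}
G\equiv1+2\Big(r^{-1}x+ry+\sum_{m\geq0}P(r^2)^{2^m}\Big)\pmod4.
\end{equation}

An element of $\Lambda$ is the sum of its parts of positive, zero and negative degree in $r$. By induction on the weight, there is a unique factorization $G=G_+G_0G_-$, where the factors are $1$ in weight zero and where $G_+-1$, $G_0-1$, $G_--1$ involve respectively only positive, zero and negative powers of $r$. The factors $G_+$ and $G_-$ change the frames on the two discs without changing them at $t=0$ and $t=1$, and in the new frames the gluing function is the constant $G_0$. This gives the global trivialization of $F^*\mathcal E$, so that $\Phi=G_0$.

As $G\equiv1$ modulo $2$, the same holds for the three factors. Thus $G-1\equiv(G_+-1)+(G_0-1)+(G_--1)$ modulo $4$, and $\Phi$ is congruent to the constant term of (\ref{gmod}).
\end{proof}

{\bf Notations.}
\begin{enumerate}
\item For $\psi\in\FF_2\langle x,y\rangle$, let $D_\psi$ be the derivation with $D_\psi(x)=0$ and $D_\psi(y)=[\psi,y]$. We put $O_\psi(f)=D_\psi(f)+f\psi$.
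\item For $k\geq1$, let $M=M(k)$ be the power of $2$ such that $M\leq k<2M$. Let $\psi_k$ be the component of weight $2k+1$ of $\CT(P^{2M})$.
\item Let $h_k$ be one half of the homogeneous component of $g$ that raises the weight by $2k+1$. For an index $\bl=(l_1,\ldots,l_m)$, put $h_\bl=h_{l_1}\circ\ldots\circ h_{l_m}$.
\end{enumerate}

\begin{cor}\label{ops}
The operator $h_k$ preserves $\ZZ_2\langle x,y\rangle$, and its reduction modulo $2$ is $O_{\psi_k}$. Its transpose $h_k^*$ descends to $\HH\otimes\QQ_2$, where it commutes with multiplication by $\zm(2)$.
\end{cor}

\begin{proof}
Write $\Phi=1+2\Xi$. Then $g\equiv Id+2O_\Xi$ modulo $4$. The weights occurring in $P^N$ lie between $N$ and $2N$, so the component of weight $2k+1$ of $\Xi$ reduces to $\psi_k$. By (M2) and (M3), the transpose of $g$ preserves the kernel of $\Imot$ and is linear over $\QQ[\zm(2)]$ on the quotient. Since this kernel is graded, its homogeneous components have the same properties.
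\end{proof}

\section{The Galois action on half-shuffle words}

In this section $R$ and $T(a,b)$ are taken over $\FF_2$. The derivation $\partial f=[f,x]$ of $R$ sends $C_k$ to $C_{k+1}$. If $N$ is a power of $2$, then $\partial^Nf=[f,x^N]$. So $\partial^N$ is again a derivation, sending $C_k$ to $C_{k+N}$.

\begin{lemma}\label{shape}
Let $q_k$ be the component of weight $2k+1$ of $(a+b+a^2)^M$, where $M=M(k)$.
\begin{enumerate}
\item The element $\psi_k$ belongs to $R$, and $\psi_k\equiv\iota_\epsilon(q_k)$ modulo $J_\epsilon$ for $\epsilon=0,1$.
\item The element $q_k$ is the sum of $b^{(k-1)}$ and of words with at least two letters $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $N$ a power of $2$, write $P^N=s^{-N}(x^N+x^{2N})+Q_N$. Then $Q_1=C_2+s(C_1+C_1^2)$, and squaring gives
\begin{equation}\label{rec}
Q_{2N}=Q_N^2+s^{-N}(\partial^N+\partial^{2N})Q_N.
\end{equation}
Hence $Q_N\in R[s,s^{-1}]$, and $\CT(P^N)=\CT(Q_N)$ belongs to $R$. In particular,
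\begin{eqnarray*}
Q_2&=&s^{-1}(C_3+C_4)+\big(C_2+C_3+C_2^2+[C_1,C_2+C_3]\big)\\
&&+\,s[C_2,C_1+C_1^2]+s^2(C_1^2+C_1^4).
\end{eqnarray*}

Let us work modulo $J_0$. For $N\geq2$ the last term of (\ref{rec}) vanishes, so $Q_{2M}\equiv Q_2^M$. Moreover $Q_2$ becomes a polynomial in $s$, with constant term $\iota_0(a+b+a^2)$. This proves the congruence for $\epsilon=0$.

For $\epsilon=1$, we introduce an auxiliary degree on $R[s,s^{-1}]$:
$$\deg s=1,\qquad\deg C_k=\lfloor k/2\rfloor-1.$$
Thus $C_1$ has degree $-1$, the letters $C_2,C_3$ have degree $0$, and the other letters have positive degree. All terms of $Q_2$ have degree $\leq0$, and $\partial^N$ has degree $N/2$ for $N\geq2$. By (\ref{rec}), for all $N\geq2$ the terms of $Q_N$ have degree $\leq0$, and the components $Q_N^0$ of degree $0$ satisfy
$$Q^0_{2N}=(Q_N^0)^2+s^{-N}\partial^{2N}Q_N^0.$$
In particular, a monomial of $\CT(Q_{2M})$ that does not contain $C_1$ contains only $C_2$ and $C_3$, and has degree $0$. If $\varpi$ denotes the transpose of $\exp^\prec(\pi_2+\pi_3)$, this means that
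$$\CT(Q_{2M})\equiv\CT\big(\varpi(Q^0_{2M})\big)\pmod{J_1}.$$
Now $\varpi$ is an algebra morphism, and $\varpi\circ\partial^{2N}=0$ for $N\geq2$. Therefore
$$\varpi(Q^0_{2M})=\varpi(Q_2^0)^M=(C_2+C_3+C_2^2)^M,$$
which proves the congruence for $\epsilon=1$.

Finally, a word of odd weight contains $b$. As $M$ is a power of $2$, the part of $(a+a^2+b)^M$ which is linear in $b$ is
$$\ad_{a+a^2}^{M-1}(b)=(\ad_a+\ad_a^2)^{M-1}(b)=\sum_{i=M-1}^{2M-2}b^{(i)}.$$
Its component of weight $2k+1$ is $b^{(k-1)}$.
\end{proof}

{\bf Examples.} From (\ref{rec}) we get $\psi_1=C_3+[C_1,C_2]$, $\psi_2=[C_2,\psi_1]$ and
$$\psi_3=[C_2^2+[C_1,C_3],\psi_1]+[C_3,[C_1^2,C_2]]+[C_4,[C_1,C_2]].$$
These agree with the generators of weights $3,5,7$ of the Grothendieck--Teichm\"uller Lie algebra over $\FF_2$ given in \cite{will}.

\medskip

The quotient by $J_0$ is the projection used in the proof of the Deligne--Drinfeld conjecture, and the case $\epsilon=0$ of the next lemma is an associative version of \cite[Lemma 4.2]{will}.

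\begin{lemma}\label{inner}
Let $\epsilon\in\{0,1\}$ and $\psi,f\in R$. If $\psi\equiv\iota_\epsilon(q)$ and $f\equiv\iota_\epsilon(p)$ modulo $J_\epsilon$, then $O_\psi(f)\in R$ and
$$O_\psi(f)\equiv\iota_\epsilon(qp)\pmod{J_\epsilon}.$$
\end{lemma}

\begin{proof}
The derivation $D=D_\psi$ commutes with $\partial$, so $D(C_k)=\partial^{k-1}[\psi,C_1]$ belongs to $R$. As $\partial$ and $\partial^2$ are derivations,
$$D(C_2)=[\psi,C_2]+[\partial\psi,C_1],\qquad D(C_3)=[\psi,C_3]+[\partial^2\psi,C_1].$$
It is enough to show that $D(f)\equiv[\psi,f]$, for then $O_\psi(f)\equiv\psi f$.

If $\epsilon=1$, then $D$ preserves $J_1$ because $D(C_1)=[\psi,C_1]$. By the formulas above, it agrees with $[\psi,-]$ on $C_2$ and $C_3$ modulo $J_1$, hence also on $f$.

If $\epsilon=0$, then $D$ preserves $J_0$ because $D(C_k)\in\partial^2R\subseteq J_0$ for $k\geq3$. The derivation $\partial$ preserves $J_0$ and sends $C_2$ and $[C_1,C_2]$ into $J_0$, so $\partial\psi\in J_0$. Thus $D$ agrees with $[\psi,-]$ on $C_1$ and $C_2$ modulo $J_0$, hence also on $f$.
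\end{proof}

\begin{prop}\label{matrix}
Let $\epsilon\in\{0,1\}$ and $n\geq0$. The square matrix
$$\big(\langle E^\epsilon_\bk,h_\bl(1)\rangle\big)_{|\bk|=|\bl|=n}$$
has entries in $\ZZ_2$ and is invertible over $\ZZ_2$.
\end{prop}

\begin{proof}
The entries are integral by Lemma \ref{pair} and Corollary \ref{ops}. Let $\bl=(l_1,\ldots,l_m)$. By Lemmas \ref{shape} and \ref{inner}, the reduction of $h_\bl(1)$ modulo $2$ lies in $\iota_\epsilon(q_{l_1}\ldots q_{l_m})+J_\epsilon$. Lemma \ref{pair} gives
$$\langle E^\epsilon_\bk,h_\bl(1)\rangle\equiv\langle E_\bk,q_{l_1}\ldots q_{l_m}\rangle\pmod2.$$
The product $q_{l_1}\ldots q_{l_m}$ is the sum of $b^{(l_1-1)}\ldots b^{(l_m-1)}$ and of words with more than $m$ letters $b$. The number of letters $b$ in each word of $E_\bk$ is the length $r$ of $\bk$. So the right-hand side is $0$ if $r<m$, and $\delta_{\bk,\bl}$ if $r=m$. When indices are ordered by length, the matrix is unitriangular modulo $2$.
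\end{proof}

{\bf Remark.} There is a second way to obtain suitable operators $h_k$, which avoids the Frobenius but uses the Deligne--Drinfeld theorem. The Lie algebra of $U$ embeds in $\mathfrak{grt}_1(\QQ)$ by \cite{brown}, and $\mathfrak{grt}_1(\FF_2)$ has the same dimensions by \cite[Thm 1.3]{will}. Hence every element of $\mathfrak{grt}_1(\FF_2)$ lifts to a $2$-integral element of the Lie algebra of $U$. The generators in \cite{will} are obtained from $\psi_1$ by iterating $\psi\mapsto O_{C_2}(\psi)+O_\psi(C_2)$. By Lemma \ref{inner}, they are congruent to $\iota_\epsilon(b^{(k-1)})$ modulo $J_\epsilon$, so their lifts can replace the $h_k$.

\section{The basis theorem and the integral structure}

Suppose given, for each index $\bk$, an element $v_\bk\in Sh(x,y)$ of weight $|\bk|$. The operators $h_\bl^*$ isolate the lowest power of $\zm(2)$ in a combination of the $\Imot(v_\bk)$.

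\begin{lemma}\label{lowest}
Consider an element of weight $n$ of the form
$$\xi=\sum_{i\geq j}\ \sum_{|\bk|=n-2i}\lambda_{i,\bk}\,\frac{\zm(2)^i}{i!}\,\Imot(v_\bk),$$
with scalars in an extension of $\QQ_2$. For every index $\bl$ of weight $n-2j$,
$$h_\bl^*(\xi)=\frac{\zm(2)^j}{j!}\sum_{|\bk|=n-2j}\lambda_{j,\bk}\,\langle v_\bk,h_\bl(1)\rangle.$$
\end{lemma}

Indeed, $h_\bl^*$ commutes with multiplication by $\zm(2)$ and lowers the weight by $|\bl|$. It kills $v_\bk$ if $|\bk|<|\bl|$, and sends it to the scalar $\langle v_\bk,h_\bl(1)\rangle$ if $|\bk|=|\bl|$.

\begin{theo}\label{main}
The morphism $B_u:Sh(a,b)\to\HH$ is an isomorphism of graded commutative algebras over $\QQ(u)$ in each of the following cases:
\begin{enumerate}
\item $u=0$ or $u=1$;
\item $u$ is algebraic, and $|u-1|_2<1$ for some embedding of $\QQ(u)$ in $\overline{\QQ}_2$;
\item $u$ is transcendental.
\end{enumerate}
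In particular, Conjecture 2 of \cite{chap} holds.
\end{theo}

\begin{proof}
In the first two cases, we extend scalars to $\overline{\QQ}_2$ and put $v_\bk=K_u(E_\bk)$. In each weight the matrix $(\langle v_\bk,h_\bl(1)\rangle)$ is invertible. For $u=1$ this is Proposition \ref{matrix}, and for $u=0$ the rows of the matrix of that proposition are multiplied by the nonzero integers $k_1\ldots k_r$. In general the determinant is a polynomial in $u$ with coefficients in $\ZZ_2$. Since its value at $1$ is a unit, it does not vanish when $|u-1|_2<1$.

The image under $B_u$ of the basis element $a^i\shuffle E_\bk$ is $\zm(2)^i\,\Imot(v_\bk)/i!$. Assume that these images satisfy a nontrivial homogeneous relation with coefficients $\lambda_{i,\bk}$, and let $j$ be the least $i$ that occurs. Lemma \ref{lowest} and the invertibility of the matrix show that all the $\lambda_{j,\bk}$ vanish, a contradiction. So $B_u$ is injective. The Hilbert series of $Sh(a,b)$ is $1/(1-t^2-t^3)$, hence $B_u$ is bijective by (M1).

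In each weight, the determinant of $B_1^{-1}\circ B_u$ is a polynomial in $u$ with rational coefficients, equal to $1$ at $u=1$. It cannot vanish at a transcendental point, which gives the third case.
\end{proof}

Neither Brown's basis theorem nor the Deligne--Drinfeld theorem was used in this proof. Since Lyndon words are polynomial generators of a shuffle algebra over $\QQ$ (Radford's theorem, see \cite{reut}), we obtain:

\begin{cor}
For $u$ as in Theorem \ref{main}, $\HH\otimes\QQ(u)$ is the polynomial algebra on the $B_u(w)$, where $w$ runs over the Lyndon words in $a$ and $b$.
\end{cor}

We turn to denominators. Let $\ZZ_{(2)}$ be the ring of rational numbers with odd denominator, and let $\mathcal L\subset\HH$ be the $\ZZ_{(2)}$-span of the motivic multiple zeta values, including $1$. Shuffle regularization has integer coefficients \cite{IKZ}, so $\mathcal L$ is also the $\ZZ_{(2)}$-span of the images of all words. It is therefore a ring, and the $h_\bl^*$ preserve $\mathcal L\otimes\ZZ_2$.

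Hirose \cite{hirose} proved that the $\zm(n_1,\ldots,n_r)$ with $n_i\in\{2,3\}$ span $\mathcal L$ over $\ZZ_{(2)}$ (his proof uses the confluence relations, which hold in $\HH$). They form a basis by \cite{brown}. We need just one consequence. The member of this basis with $j$ entries, all equal to $2$, is
$$\zm(2,\ldots,2)=\frac{6^j}{(2j+1)!}\,\zm(2)^j=\frac{3^j}{3\cdot5\cdots(2j+1)}\cdot\frac{\zm(2)^j}{j!},$$
see \cite[Sect. 3]{brown}. Thus, for $\lambda\in\QQ_2$,
\begin{equation}\label{prim}
\lambda\,\zm(2)^j/j!\in\mathcal L\otimes\ZZ_2\quad\Longleftrightarrow\quad\lambda\in\ZZ_2.
\end{equation}

\begin{theo}\label{integral}
For $\epsilon\in\{0,1\}$, the elements $\zm(2)^i\,\Imot(E^\epsilon_\bk)/i!$ form a $\ZZ_{(2)}$-basis of $\mathcal L$. Consequently,
$$B_1:Sh(a,b)\otimes\ZZ_{(2)}\longrightarrow\mathcal L$$
is an isomorphism of rings, whereas the cokernel of $B_0$ in weight $n$ is
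$$\bigoplus_{2i+|\bk|=n}\ZZ_{(2)}/(k_1\ldots k_r).$$
\end{theo}

\begin{proof}
These elements belong to $\mathcal L$ by Lemma \ref{pair}, and they form a $\QQ$-basis of $\HH$ by Theorem \ref{main}. Let $\lambda_{i,\bk}$ be the coordinates of a homogeneous element $\xi\in\mathcal L$. We show by induction on $j$ that the $\lambda_{j,\bk}$ belong to $\ZZ_{(2)}$. After subtracting the terms with $i<j$, we may assume that $\xi$ has the form of Lemma \ref{lowest}, with $v_\bk=E^\epsilon_\bk$. As $h_\bl^*(\xi)\in\mathcal L\otimes\ZZ_2$, it follows from (\ref{prim}) that
$$\sum_\bk\lambda_{j,\bk}\,\langle E^\epsilon_\bk,h_\bl(1)\rangle\in\ZZ_2$$
for all $\bl$ of the same weight as the $\bk$. By Proposition \ref{matrix}, the $\lambda_{j,\bk}$ lie in $\ZZ_2\cap\QQ=\ZZ_{(2)}$. The last assertions follow by applying $B_1$ and $B_0$ to the basis $a^i\shuffle E_\bk$.
\end{proof}

If $I_t(v)$ is the iterated integral of $v$ over $[t,1]$, then $dI_t(v\prec w)=I_t(w)\,dI_t(v)$. Taking periods in Theorem \ref{integral}, we get a statement about real numbers.

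\begin{cor}
Every multiple zeta value of weight $n$ is a rational linear combination, with odd denominators, of the integrals
$$\int_{0<t_1<\ldots<t_r<1}\ \prod_{i=1}^r\frac{(-\log t_i)^{n_i-1}}{(n_i-1)!}\,\frac{dt_i}{1-t_i},$$
where $n_i\in\{2,3\}$ and $n_1+\ldots+n_r=n$.
\end{cor}

{\bf Examples.} In weight $5$:
$$\begin{array}{ll}
\zm(5)=2B_1(ab),&\zm(1,4)=3B_1(ab)-B_1(ba),\\[1mm]
\zm(2,3)=3B_1(ba)-8B_1(ab),\quad&\zm(3,2)=7B_1(ab)-2B_1(ba).
\end{array}$$
Chapoton computed, for $n\leq12$, the polynomials $p_n(u)$ whose roots are the singular values first appearing in weight $n$. Their values at $1$ and $0$ give an independent check of our results:
$$\begin{array}{c|c|c|c|c|c|c|c}
n&5&7&8&9&10&11&12\\
\hline p_n(1)&-1&65&11&-3\,299&211&-24\,815&-133\,513\\
\hline p_n(0)&-6&51&10&-4\,164&1\,581&2\,357\,966&-562\,680\\
\hline v_2(p_n(0))&1&0&1&2&0&1&3
\end{array}$$
The $p_n(1)$ are odd. The last row is the sum of the $2$-adic valuations of $k_1\ldots k_r$ over the indices of weight $n$ that are Lyndon words. In weight $12$, for instance, these indices are $(1,4)$ and $(2,3)$.

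\medskip

{\bf Remark.} We have not determined the full set of singular values of $u$. Nor does the argument reach the point at infinity $z_3=yxx-yyx$, for which Conjecture 1 of \cite{chap} predicts an image with Hilbert series $(1-t^3)/(1-t^2-t^3)$. The leading coefficient of $p_7(u)=14u+51$ is even, so information modulo higher powers of $2$ would be needed there.

\end{document}
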